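# Rigidity of profinite mapping class groups of genus at most two, without an inertia condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boggi and Funar proved that an automorphism of the procongruence extended mapping class group is inner if it preserves the procyclic groups generated by Dehn twists. They removed this hypothesis in genus 0. We remove it in genus 1 and 2. Moreover, in genus at most 2 we prove the result for all isomorphisms between open subgroups containing an orientation-reversing element.

## 1. Introduction

Let $S=S_{g,n}$ be an orientable surface with $\chi(S)<0$, and put $d(S)=3g-3+n$. Let $\Gamma^\pm(S)\supset\Gamma(S)\supset P\Gamma(S)$ be the extended, ordinary and pure mapping class groups. Let $G^\pm(S)\supset G(S)\supset PG(S)$ be their closures in $\mathrm{Out}(\widehat{\pi_1S})$. For $g\le2$ these are the full profinite completions, by work of Asada and Boggi (see [BF2, §1]).

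Let $\mathcal C(S)$ be the procongruence curve complex. For a simplex $\sigma$, the *inertia group* $T_\sigma$ is the closed subgroup generated by the Dehn twists $\tau_\gamma$, $\gamma\in\sigma$. Subgroups of profinite groups are always closed, and maps are continuous. The condition $\chi(S)\le-3$ means exactly that $d(S)>1$ and $S\ne S_{1,2},S_{2,0}$.

### Previous results

**Theorem** (Boggi–Funar [BF2, Theorem 1.4(ii)]). *If $\chi(S)\le-3$, every automorphism of $G^\pm(S)$ that permutes the groups $T_\gamma$ is inner.*

The hypothesis is called the *inertia condition*. Using work of Hoshi, Minamide and Mochizuki [HMM], Boggi and Funar show that it is automatic in genus 0 [BF2, Theorems 1.7 and 6.6]. The groups of $S_{1,2}$ and $S_{2,0}$ reduce to genus 0 modulo their centres; see Minamide–Nakamura [MN] for $S_{1,2}$. Boggi [B2] computes the inertia-preserving automorphisms of $G(S)$ in terms of the Grothendieck–Teichmüller group $\widehat{GT}$. He calls the removal of the condition "a major open problem in positive genus". For arbitrary open subgroups I know of no result without an inertia-type condition, even for $S_{0,5}$.

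### New results

Write $A\sim B$ if $A\cap B$ is open in both $A$ and $B$. Let $\alpha:U\to U'$ be an isomorphism between open subgroups of $G^\pm(S)$ and $G^\pm(S')$, and abbreviate $\alpha(A\cap U)$ to $\alpha(A)$. Call $\alpha$ **inertial** if there is an isomorphism $a:\mathcal C(S)\to\mathcal C(S')$ with $\alpha(T_\gamma)\sim T_{a\gamma}$ for all vertices $\gamma$. The automorphisms in the Boggi–Funar theorem are inertial [BF2, Remark 1.3 and Lemma 2.11].

**Theorem A.** *Let $\chi(S)\le-3$. Let $\alpha:U\to U'$ be an isomorphism between open subgroups of $G^\pm(S)$, with $U\not\subset G(S)$.*

1. *If $g\le2$, then $\alpha$ is conjugation by a unique element of $G^\pm(S)$.*
2. *In any genus, the same holds if $\alpha$ is inertial.*

The main new ingredient is the following.

**Theorem B.** *Let $S,S'$ have genus at most 2, with $d(S)\ge2$. Every isomorphism between open subgroups of $G^\pm(S)$ and $G^\pm(S')$ is inertial.*

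**Corollary C.** *Let $g\le2$ and $\chi(S)\le-3$.*

1. *Every automorphism of $\widehat{\Gamma^\pm(S)}$ is inner.*
2. *Let $\Lambda,\Lambda'\subset\Gamma^\pm(S)$ have finite index, with $\Lambda\not\subset\Gamma(S)$. Up to an inner automorphism, every isomorphism $\widehat\Lambda\to\widehat{\Lambda'}$ is induced by a mapping class conjugating $\Lambda$ to $\Lambda'$. In particular $\mathrm{Out}(\widehat\Lambda)=N_{\Gamma^\pm(S)}(\Lambda)/\Lambda$ is finite.*
3. *Every isomorphism between open subgroups of $\widehat{\Gamma(S)}$ extends to an automorphism of $\widehat{\Gamma(S)}$ that preserves the conjugacy class of each $T_\gamma$.*

By (3), the formulas $\mathrm{Out}(\widehat{\Gamma(S)})\cong\widehat{GT}$ and $\mathrm{Out}(\widehat{P\Gamma(S)})\cong\Sigma_n\times\widehat{GT}$ of the preprint [B2] need no inertia condition for these surfaces. Our proofs do not use [B2].

The hypothesis $U\not\subset G(S)$ is necessary, since $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ embeds in $\mathrm{Out}(G(S))$. I do not remove the inertia condition in genus at least 3.

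To pass from Theorem B to Theorem A we need that automorphisms of $\mathcal C(S)$ normalize $G(S)$ (Proposition 7.3). Lochak [Lo] studies these automorphism groups and obtains $\widehat{GT}$ as the outer automorphism group for punctured spheres. I claim no priority for Proposition 7.3, but give a short independent proof.

Several ideas come from earlier work: recovering fibre subgroups first [MT], detecting cusps by the class of the diagonal [HM], the compactness argument for cusps [N], and Lefschetz numbers of finite covers as profinite invariants [Li]. The use of the Hodge index theorem in §4 is modelled on Zariski's lemma on fibres.

## 2. Background

The words *curve*, *multicurve* and *pants decomposition* refer to ordinary essential curves up to isotopy. The words *vertex*, *simplex* and *facet* refer to $\mathcal C(S)$. We use the following known facts.

**(F1)** Suppose that filling in a puncture $i$ gives a hyperbolic surface $\bar S$. There is an exact sequence
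$$1\to K_i\to PG(S)\xrightarrow{p_i}PG(\bar S)\to1,\qquad K_i=\widehat{\pi_1\bar S},$$
and $PG(S)$ acts faithfully on $K_i$ by conjugation [B1, §3].

**(F2)** The ordinary curve complex is dense in $\mathcal C(S)$, and its $P\Gamma(S)$-orbits of simplices correspond bijectively to the $PG(S)$-orbits in $\mathcal C(S)$. The stabilizer of a multicurve $\sigma$ is the closure of its discrete stabilizer. It has an open subgroup $D_\sigma$ that is a central extension
$$1\to T_\sigma\cong\widehat{\mathbb Z}^{\sigma}\to D_\sigma\to\textstyle\prod_Y PG(Y)\to1,$$
where $Y$ runs over the components of $S\smallsetminus\sigma$. The link $\mathrm{Lk}\,\sigma$ is, equivariantly, the join of the $\mathcal C(Y)$ ([B1, §§3–4], [BF1, Theorem 4.10]).

**(F3)** An element of $G(S)$ centralizing an open subgroup of $T_\sigma$ stabilizes $\sigma$ [BF1, Corollary 4.12]. The map $\sigma\mapsto T_\sigma$ is injective [B1, Theorem 6.9].

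**(F4)** (Birman–Hilden.) For the pairs $(S_{1,2},S_{0,5})$ and $(S_{2,0},S_{0,6})$, the two groups have isomorphic open subgroups, and the complexes are equivariantly isomorphic. A positive power of each twist corresponds to a positive power of the corresponding twist.

**(F5)** Let $\chi(S)\le-3$. Automorphisms of $\mathcal C(S)$ preserve the topological types of simplices [BF1, Theorem 5.5]. Open subgroups of $G^\pm(S)$ have trivial centralizer [BF2, Proposition 3.6].

**(F6)** In the setting of (F1), a *lift* of a multicurve $\bar\sigma$ on $\bar S$ is a multicurve on $S$ mapping bijectively to $\bar\sigma$. The lifts are, $\pi_1\bar S$-equivariantly, the vertices of the tree dual to the preimage of $\bar\sigma$ in the universal cover of $\bar S$. Two lifts are adjacent when they differ in one curve, whose two versions bound an annulus containing only the puncture $i$ [KLS].

**Lemma 2.1.** *If $T_\sigma\sim T_{\sigma'}$, then $\sigma=\sigma'$.*

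*Proof.* We may assume that $\sigma$ lies in a pants decomposition $P$. Let $\delta\in\sigma'$. A positive power of $\tau_\delta$ lies in $T_P$. By (F3), $T_P$ fixes $\delta$, so it commutes with $\tau_\delta$. By (F3) again, $\tau_\delta$ stabilizes $P$.

For $m\ge3$, a pure mapping class that stabilizes $P$ and acts trivially on homology mod $m$ fixes each oriented curve of $P$ [B1, §2]. It is therefore a multitwist. Passing to closures gives $\tau_\delta^m\in T_P$. Taking $m=3,4$ gives $\tau_\delta\in T_P$. Since $T_P/T_\sigma$ is torsion-free, $\tau_\delta\in T_\sigma$. By symmetry $T_\sigma=T_{\sigma'}$, and (F3) applies. ∎

Let $P$ be a pants decomposition. A curve of $P$ is a *loop* if it has the same pair of pants on both sides. Two distinct curves $\gamma,\delta\in P$ are *neighbours* if they lie on a common pair of pants.

For neighbours $\gamma,\delta$, the complement of $\rho=P\smallsetminus\{\gamma,\delta\}$ has exactly one component $Y$ that is not a pair of pants, and $Y$ is $S_{0,5}$ or $S_{1,2}$. We call $Y$ the *piece* spanned by $\gamma,\delta$, with *frame* $\rho$. The punctures of a complementary component are called *holes*. Each hole is a puncture of $S$ or a side of a curve.

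If $\chi(S)\le-3$, there are at least three pairs of pants. Hence every non-loop of $P$ spans a five-holed piece with some neighbour.

**Lemma 2.2.** *If $S\ne S_{1,1}$, every curve $b$ that does not bound a one-holed torus lies in a pants decomposition without loops.*

*Proof.* Take a decomposition containing $b$, and suppose it has a loop $a$. The third boundary curve $c$ of that pair of pants bounds a one-holed torus, so $c\ne b$. In the four-holed sphere around $c$, replace $c$ by a curve separating the two sides of $a$. This lowers the number of loops. ∎

## 3. Thin groups

A *surface group* will mean the profinite completion $\Pi$ of the fundamental group of an orientable hyperbolic surface of finite type, possibly punctured. We use these standard facts. The group $\Pi$ is torsion-free and has the cohomology of the surface. Its maximal pro-2 quotient is torsion-free and nonabelian, and in that quotient the normalizer of a nontrivial procyclic subgroup is procyclic.

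Call a profinite group **thin** if its Sylow 2-subgroup embeds in a surface group. Subgroups of thin groups are thin.

**Lemma 3.1.**

1. *A thin pro-2 group is torsion-free, and is procyclic if it has a nontrivial procyclic normal subgroup. In particular, thin groups do not contain $\mathbb Z_2^2$.*
2. *If $H$ is thin, then $\dim H^2(H,\mathbb F_2)\le1$.*
3. *A nontrivial normal subgroup of a surface group contains $\mathbb Z_2$. No two such subgroups centralize each other.*

*Proof.* A pro-2 subgroup of $\Pi$ is the intersection of the open subgroups containing it. It embeds in the inverse limit of their maximal pro-2 quotients, which gives (1). Its cohomology is the direct limit of theirs. Since restriction to a Sylow subgroup is injective, this gives (2).

For (3), let $A,B$ be nontrivial and normal. Choose an open normal subgroup $\Pi_0$ containing neither. The deck group $\Pi/\Pi_0$ acts faithfully on $H_1(\Pi_0,\mathbb Z_2)$. So $[A,\Pi_0]\subset A\cap\Pi_0$ has nonzero image there, and $A$ contains $\mathbb Z_2$. The same holds for $B$. Thus $A\cap\Pi_0$ and $B\cap\Pi_0$ have nontrivial normal images in the maximal pro-2 quotient of $\Pi_0$. If these commuted, each would be procyclic, and then so would the whole quotient. ∎

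A *tower of length $r$* for $U$ is a chain $1=N_0\subset\dots\subset N_r=U$ of normal subgroups whose successive quotients are surface groups. Such a $U$ is torsion-free and contains no $\mathbb Z_2^{r+1}$. Call a group *indecomposable* if no two nontrivial normal subgroups centralize each other.

**Lemma 3.2.** *If $g\le2$ and $d(S)\ge1$, every sufficiently small open subgroup $U$ of $PG(S)$ is indecomposable and has a tower of length $d(S)$.*

*Proof.* If $d(S)=1$, small open subgroups are surface groups. Otherwise, by (F4), we may assume $\chi(S)\le-3$. Then $S$ has a puncture $i$, and the tower comes from (F1) by induction.

Let $A$ be normal in $U$ with $A\cap K_i=1$. Then $A$ centralizes an open normal subgroup $K_0$ of $K_i$. So does $[A,K_i]\subset K_i$, which is therefore trivial by Lemma 3.1(3). By (F1), $A=1$. Thus every nontrivial normal subgroup of $U$ meets the surface group $K_i\cap U$ nontrivially, and Lemma 3.1(3) applies. ∎

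## 4. The five-punctured sphere

In this section $S=S_{0,5}$. Each curve surrounds an arc joining two punctures, and we call this pair its *type*. Types extend to $\mathcal C(S)$, where they label the ten $PG(S)$-orbits of vertices. Adjacent vertices have disjoint types.

A *pentagon* is a set of five arcs, its *sides*, forming an embedded circle through the punctures. The corresponding curves form a 5-cycle in the curve graph, in which two sides are adjacent exactly when they are not consecutive on the circle. The group $\Gamma(S)$ is transitive on pentagons, and is generated by the half twists about the sides of any one pentagon.

**Lemma 4.1.** *Let $H$ be a set of curves that meets every pentagon in exactly two sides, and suppose these are always consecutive. Then there is a puncture $i$ such that $H$ is the set of curves whose type contains $i$.*

*Proof.* For a pentagon $\Theta$, let $i(\Theta)$ be the common endpoint of its two sides in $H$. It suffices to show that $i(\Theta)=i(\Theta')$ when $\Theta'$ is obtained from $\Theta$ by a half twist about a side.

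Say $\Theta$ has sides $12,23,34,45,51$, and $\Theta'$ has sides $12,13,34,45,52$. The common sides $12,34,45$ show that $i(\Theta)=i(\Theta')$ unless $\{i(\Theta),i(\Theta')\}=\{1,2\}$.

Suppose $i(\Theta)=1$ and $i(\Theta')=2$. Then the arcs $23,13,45$ are not in $H$. They have disjoint interiors and extend to a pentagon. Its other two sides are not consecutive, a contradiction. In the opposite case, use $51,52,34$. ∎

Fix adjacent curves $\gamma_0,\delta_0$. Let $y,z$ be real functions on the set of curves, invariant under a finite-index normal subgroup $\Lambda$ of $\Gamma(S)$. Put
$$B(y,z)=\operatorname*{average}_{h\in\Gamma(S)/\Lambda}\big(3\,y(h\gamma_0)z(h\delta_0)-y(h\gamma_0)z(h\gamma_0)\big).$$
This form is $\Gamma(S)$-invariant and independent of $\Lambda$. It is symmetric because $\Gamma(S)$ is transitive on oriented edges.

**Lemma 4.2.** *If $B(y,y)>0$ and $B(z,z)>0$, then $B(y,z)\ne0$.*

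*Proof.* Take $\Lambda\subset P\Gamma(S)$. Let $f:X\to\overline M_{0,5}$ be the normalization of $\overline M_{0,5}$ in the corresponding cover of $M_{0,5}$. The projective surface $X$ has quotient singularities, so it has a rational intersection form satisfying the Hodge index theorem.

The boundary of $\overline M_{0,5}$ consists of ten $(-1)$-curves $\Delta_{ij}$. Each meets transversally, once, the three of disjoint type. The boundary components of $X$ correspond to the $\Lambda$-orbits $v$ of curves, and their crossing points to the $\Lambda$-orbits of edges. The group $\Gamma(S)/\Lambda$ acts on $X$, transitively on both sets.

Write $f^*\Delta_{ij}=\sum E_v$, summed over the orbits of type $ij$, where $E_v$ is a positive multiple of the component $v$. The terms of this sum are disjoint. The projection formula gives
$$E_v^2=-w,\qquad \sum_{u\ne v}E_u\cdot E_v=3w,$$
with $w>0$ independent of $v$. All crossing points contribute equally to these intersection numbers. Hence, if there are $r$ boundary components,
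$$\Big(\sum y(v)E_v\Big)\cdot\Big(\sum z(v)E_v\Big)=rw\,B(y,z).$$
The Hodge index theorem now gives the claim. ∎

Write $T_\sigma^{(2)}\cong\mathbb Z_2^\sigma$ for the Sylow 2-subgroup of $T_\sigma$.

**Proposition 4.3.** *Let $V$ be open in $PG(S_{0,5})$, and let $M$ be a normal subgroup such that $M$ and $V/M$ are thin. There is a puncture $i$ with the following property. For every pants decomposition $\{\gamma,\delta\}$, the group $M\cap T^{(2)}_{\{\gamma,\delta\}}$ spans in $\mathbb Q_2^2$ the line through*

- *$(1,0)$, if $i$ is in the type of $\gamma$;*
- *$(1,-1)$, if $i$ is in neither type.*

*Proof.* Shrink $V$ so that it is normal in $G(S)$. Put $\Lambda=V\cap\Gamma(S)$, and let $q:V\to Q=V/M$ be the projection. Choose $e\ge1$ with $\tau_\gamma^e\in V$ for all $\gamma$, and let $t_\gamma$ be the 2-part of $\tau_\gamma^e$.

Call a curve *horizontal* if $q(t_\gamma)=1$, and *vertical* otherwise. Since $M$ contains no $\mathbb Z_2^2$, horizontal curves are never adjacent. Let $\Omega$ be a connected component of the subgraph spanned by the vertical curves, and let $\Lambda_\Omega$ be its stabilizer in $\Lambda$. This group is finitely generated, because it acts cocompactly on $\Omega$ with finitely generated vertex stabilizers.

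*Step 1: a character of $\Lambda_\Omega$.* For $\gamma\in\Omega$ let $A_\gamma\cong\mathbb Z_2$ be generated by $q(t_\gamma)$. If $\gamma,\delta\in\Omega$ are adjacent, then $A_\gamma$ and $A_\delta$ commute, so $A_\gamma\sim A_\delta$ by Lemma 3.1(1). Hence all these groups are commensurable.

Fix $\gamma\in\Omega$ and $x\in\Lambda_\Omega$. For every small open $A\subset A_\gamma$, the conjugate $q(x)Aq(x)^{-1}$ lies in $A_\gamma$, so it contains or is contained in $A$. A subgroup of a profinite group is never conjugate to a proper subgroup of itself. Thus $q(x)$ normalizes $A$.

By finite generation, $q(\Lambda_\Omega)\subset R:=N_Q(A)$ for some open $A\subset A_\gamma$. By Lemma 3.1(1), the Sylow 2-subgroup of $R$ is $\mathbb Z_2$. A finite group with cyclic Sylow 2-subgroup has a normal 2-complement. Passing to the limit gives a surjection $\psi:R\to\mathbb Z_2$ whose kernel has odd order.

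*Step 2: $R\ne Q$.* Otherwise $\psi q:V\to\mathbb Z_2$ is onto with thin kernel $M_1$. Put $E=H^1(M_1,\mathbb F_2)$ and $b_k=\dim H^k(V,\mathbb F_2)$. The Hochschild–Serre sequence and Lemma 3.1(2) give
$$b_1=1+\dim E^{\mathbb Z_2},\qquad b_2\le1+\dim H^1(\mathbb Z_2,E).$$
For a finite submodule $E'\subset E$ we have $\dim H^1(\mathbb Z_2,E')=\dim (E')^{\mathbb Z_2}$. Taking the direct limit gives $b_2\le b_1$.

But $P\Gamma(S)$ is an extension of free groups of ranks 3 and 2. So it is good in Serre's sense, has cohomological dimension 2, and has Euler characteristic 2. Hence $1-b_1+b_2=2[PG(S):V]\ge2$, a contradiction.

*Step 3: the horizontal curves.* By Step 2, $\Lambda_\Omega$ is not dense in $V$. So there is a finite-index subgroup $\Lambda'\subset\Lambda$, normal in $\Gamma(S)$, with $\Lambda'\Lambda_\Omega\ne\Lambda$. Then $\Lambda\Omega$ is a disjoint union of at least two translates of $\Lambda'\Omega$, with no edges between them. Their indicator functions are $B$-orthogonal and have equal squares. By Lemma 4.2, $B(1_{\Lambda\Omega},1_{\Lambda\Omega})\le0$.

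Let $z$ be the indicator function of all vertical curves. Summing over the finitely many $\Lambda$-orbits of components gives $B(z,z)\le0$. On the other hand, $5B(z,z)$ is the average over pentagons of
$$3\cdot\#\{\text{edges with both ends vertical}\}-\#\{\text{vertical curves}\}.$$
This number is $10$, $5$ or $0$ according as the pentagon has $0$, $1$ or $2$ horizontal curves. So every pentagon has exactly two. By Lemma 4.1, the horizontal curves are those whose type contains some fixed puncture $i$.

*Step 4: the exponents.* For $\gamma\in\Omega$ put $m(\gamma)=\psi q(\tau_\gamma^e)=\psi q(t_\gamma)$. This function is $\Lambda_\Omega$-invariant, so it takes finitely many values.

Let $\gamma,\delta\in\Omega$ be adjacent. In the stabilizer $P\Gamma_\gamma$ there is a lantern relation $\tau_\gamma=\tau_\delta\tau_\epsilon\tau_\eta$, where $\epsilon$ and $\eta$ have the other two types disjoint from that of $\gamma$. Both types contain $i$. Apply the transfer $P\Gamma_\gamma\to\Lambda_\gamma^{\rm ab}$, multiply by $e$, and apply $\psi q$. The horizontal terms vanish, and we get
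$$m(\gamma)=\operatorname*{average}_{h\in P\Gamma_\gamma/\Lambda_\gamma}m(h\delta).$$
Compose $m$ with any $\mathbb Q$-linear map $\mathbb Q_2\to\mathbb Q$. If the result is maximal at $\gamma$, this formula shows that it is maximal at $\delta$. So $m$ is constant on $\Omega$. Since $\ker\psi$ has odd order, $t_\gamma t_\delta^{-1}\in M$.

We have found the stated vectors in $M$. They span, because $M$ contains no $\mathbb Z_2^2$. ∎

## 5. Recovering the groups $K_i$

**Proposition 5.1.** *Let $\chi(S)\le-3$ and $d=d(S)$. Let $U\subset PG(S)$ be open, with a tower $(N_j)$ of length $d$. Put $N=N_1$, and assume that $U/N$ is indecomposable. Then $K_i\cap U\subset N$ for some puncture $i$.*

*Proof.* The group $N$ contains no $\mathbb Z_2^2$, and $U/N$ contains no $\mathbb Z_2^d$. So for each pants decomposition $P$, the group $N\cap T_P^{(2)}$ spans a line $\ell_P\subset\mathbb Q_2^P$. Let $s(P)\subset P$ be its support. Clearly
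$$s(P)\subset P'\ \Longrightarrow\ s(P')=s(P).\tag{1}$$
Call a piece with frame $\rho$ *active* if $N\cap T_\rho^{(2)}=1$. Equivalently, $s(P)\not\subset\rho$ for one, and hence every, $P\supset\rho$.

*Step 1: any two curves $\gamma,\delta\in s(P)$ are neighbours.* Suppose not, and let $\rho=P\smallsetminus\{\gamma,\delta\}$. Then $D_\rho/T_\rho=PG(Y_1)\times PG(Y_2)$ with $d(Y_k)=1$. The image $M$ of $N\cap D_\rho$ in this product is thin, since $N\cap T_\rho$ has odd order.

The group $M$ is normalized by a product $F_1\times F_2$ of open free subgroups, and contains an element $(x_1,x_2)$ with $1\ne x_k\in F_k$. Taking commutators gives $M\cap F_k\ne1$ for $k=1,2$. By Lemma 3.1(3), $M$ contains $\mathbb Z_2^2$, a contradiction.

*Step 2: Proposition 4.3 applies to every active piece $Y$.* Let $\rho$ be its frame. Put $Z=U\cap T_\rho$ and $V=(U\cap D_\rho)/Z$, an open subgroup of $PG(Y)$. Let $V_j\subset V$ be the image of $N_j\cap D_\rho$. Then $V_j/V_{j-1}$ is the quotient of a subgroup of $N_j/N_{j-1}$ by the central subgroup
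$$Z_j=(Z\cap N_j)/(Z\cap N_{j-1}).$$

The 2-part of $Z_j$ is trivial or $\mathbb Z_2$, and the ranks add up to $d-2$. So it is trivial for exactly two indices. One is $j=1$, because $Y$ is active; call the other $k$. For these two indices, $V_j/V_{j-1}$ is thin. For the others, its Sylow 2-subgroup is finite, by Lemma 3.1(1).

Choose an open normal $V'\subset V$ whose image in each $V/V_{j-1}$, $j\ne1,k$, meets that finite group trivially. The factors of the filtration $(V'\cap V_j)$ then have odd order for $j\ne1,k$. Hence $V'\cap V_1$ and $V'/(V'\cap V_1)$ are thin.

Apply Proposition 4.3, through (F4) if $Y=S_{1,2}$. There are two consequences.

- An active five-holed piece has a *distinguished hole*. For each $P\supset\rho$, it determines the projection of $\ell_P$ to $\mathbb Q_2^{P\smallsetminus\rho}$ by the rule in Proposition 4.3.
- For every $P$, any two nonzero coordinates of $\ell_P$ have negative rational ratio. Here we use Step 1.

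Three numbers cannot have pairwise negative rational ratios. Therefore
$$|s(P)|\le2.\tag{2}$$

*Step 3: a distinguished hole is a puncture of $S$.* Suppose it is a side of a curve $c\in\rho$. Choose $P=\rho\cup\{u,v\}$ so that this hole lies in the middle pair of pants, between $u$ and $v$. By (2), $s(P)=\{u,v\}$. The middle pair of pants is the only one meeting both $u$ and $v$.

The curve $c$ is not a loop of $P$, so it lies in a four-holed sphere complementary to $P\smallsetminus c$. At most two holes of this sphere are sides of $u$, and at most two are sides of $v$. Replace $c$ by a curve separating the former from the latter. In the new decomposition, $u$ and $v$ are not neighbours. This contradicts (1) and Step 1.

*Step 4: propagation.* Take a decomposition without loops. A curve in its support spans, with some neighbour, an active five-holed piece. Let $i$ be the distinguished puncture of this piece, and let $\bar S$ be obtained by filling in $i$.

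Choose disjoint curves $u,v$ in the piece with $i$ in the middle pair of pants. We can arrange that neither end pair of pants has two holes that are sides of the same curve. The resulting decomposition has support $\{u,v\}$. The common image $\bar b$ of $u$ and $v$ in $\bar S$ does not bound a one-holed torus. By Lemma 2.2, extend $\bar b$ to a decomposition $\bar P$ of $\bar S$ without loops.

For a lift $\sigma$ of $\bar P$, the puncture $i$ lies in a four-holed component $W_\sigma$ of $S\smallsetminus\sigma$. If $b\in\sigma$ lies on the boundary of $W_\sigma$, then $\sigma\smallsetminus b$ is the frame of a five-holed piece $Y_{\sigma,b}$. Call $(\sigma,b)$ *good* if this piece is active with distinguished hole $i$. We claim that all pairs are good.

There is a good pair. Take a lift $\sigma\ni u$ disjoint from $v$. By (1), $s(\sigma\cup v)=\{u,v\}$, so $(\sigma,u)$ is good.

Next let $(\sigma,b)$ be good, and let $c\in\sigma$ be another boundary curve of $W_\sigma$. Choose $\gamma\subset W_\sigma$ cutting off a pair of pants with holes $i$ and $b$. Goodness and (2) give $s(\sigma\cup\gamma)=\{b,\gamma\}$. So $Y_{\sigma,c}$, which is spanned by $\gamma$ and $c$, is active. Since $c$ is not in the support, its distinguished hole is $i$ or a side of $b$. By Step 3 it is $i$. Thus $(\sigma,c)$ is good.

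Finally, if $\sigma'$ is an adjacent lift with $b$ replaced by $b'$, then $Y_{\sigma',b'}=Y_{\sigma,b}$. The tree in (F6) is connected, so the claim follows.

*Step 5: conclusion.* Choose $e\ge1$ with all $\tau_\gamma^e\in U$, and let $t_\gamma$ be the 2-part of $\tau_\gamma^e$. For adjacent lifts as above, goodness and (2) show that $\ell_{\sigma\cup\sigma'}$ is spanned by $t_bt_{b'}^{-1}$. Since $U/N$ is torsion-free, $t_bN=t_{b'}N\ne N$.

Let $b_\sigma\in\sigma$ be the curve over $\bar b$. It follows that $t_{b_\sigma}N$ is a nontrivial element of $U/N$ independent of $\sigma$. The group $\pi_1\bar S$ permutes the lifts. So the image of $K_i\cap U$ in $U/N$ centralizes this element. That image and its centralizer are both normal. By indecomposability, the image is trivial. ∎

## 6. Proof of Theorem B

We first show how to recognize twists among the preimages of a twist. In the setting of (F1), let $W\subset K_i$ be open and let $t\in PG(S)$ normalize $W$. Put
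$$L(t,W)=\sum_r(-1)^r\operatorname{tr}\big(t\mid H_r(W,\mathbb Z_2)\otimes\mathbb Q\big).$$

**Lemma 6.1.** *Let $\bar\gamma$ be a curve on $\bar S$.*

1. *If $\gamma$ is a lift of $\bar\gamma$ and $k\in\mathbb Z$, then $L(\tau_\gamma^k,W)\ne0$ whenever it is defined.*
2. *Suppose $p_i(t)\in T_{\bar\gamma}$ and $L(t,W)\ne0$ for arbitrarily small $W$. Then $t\in T_\delta$ for some $K_i$-translate $\delta$ of a lift of $\bar\gamma$.*

*Proof.* Represent $\tau_{\bar\gamma}$ by a homeomorphism $f$ supported in an annulus. The preimage $E\subset P\Gamma(S)$ of $\tau_{\bar\gamma}^{\mathbb Z}$ is the group of lifts of powers of $f$ to the universal cover of $\bar S$. By (F6), a lift $\gamma$ corresponds to a component of the preimage of the complement of the annulus. The element $\tau_\gamma^k$ is the lift of $f^k$ that is the identity on this component.

Let $t\in E$ normalize $W$. Then $t$ acts on the finite cover defined by $W$, with Lefschetz number $L(t,W)$. Compute this number by Mayer–Vietoris, using the lifted annuli and their complementary components. Invariant annuli and circles contribute $0$. On an invariant complementary component $Y$, the map $t$ is a deck transformation. It contributes $\chi(Y)<0$ if it is the identity, and $0$ otherwise. So $L(t,W)\ne0$ exactly when $tW$ contains some $\tau_\gamma^k$. This proves (1).

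For (2), let $\mathcal X$ be the union of the groups $T_\delta$ in the statement. It is compact, since there are at most two $K_i$-orbits of such $\delta$. The normalizer of $W$ is open, $L(\cdot,W)$ is continuous, and $E$ is dense in $p_i^{-1}(T_{\bar\gamma})$. Hence $L(t,W)\ne0$ implies $t\in\mathcal XW$. Letting $W$ shrink gives $t\in\mathcal X$. ∎

Now let $\alpha:U\to U'$ be as in Theorem B. We may shrink $U$ and $U'$ freely, so we assume they are small subgroups of the pure groups. By (F2) and Lemma 3.2, $d(S)$ is the largest $r$ such that $U$ contains $\mathbb Z_2^r$. So $d(S)=d(S')=:d$. We use induction on $d\ge2$. By (F4) we may assume $\chi(S),\chi(S')\le-3$, so that both surfaces have punctures.

### Step 1. The groups $K_i$ are preserved

Let $j$ be a puncture of $S'$. Apply Lemma 3.2 to $p_j(U')$, and then Proposition 5.1 to $N=\alpha^{-1}(K_j)$. This gives a puncture $i$ of $S$ with $\alpha(K_i)\subset K_j$. The same argument for $\alpha^{-1}$ gives a puncture $j'$ of $S'$ with $K_{j'}\cap U'\subset\alpha(K_i)$. Since $p_j(K_{j'})$ is infinite for $j'\ne j$, we have $j'=j$.

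By symmetry there is a bijection $i\mapsto i'$ of punctures with $\alpha(K_i)=K_{i'}\cap U'$. So $\alpha$ induces isomorphisms
$$\alpha_i:p_i(U)\to p_{i'}(U').$$

### Step 2. Each $\alpha_i(T_{\bar\gamma})$ is commensurable with some $T_{\bar\delta}$

For $d\ge3$ this follows from the induction hypothesis. Let $d=2$, so that $S=S'=S_{0,5}$. The groups $T_{\bar\gamma}$ are now the cusp subgroups of the profinite fundamental group of $X=M_{0,4}$.

Use cohomology with coefficients in $\mathbb Q_2$. For an open subgroup $A$, let $X_A$ be the corresponding cover of $X$, and $\overline X_A$ its smooth compactification. Let $I(A)\subset H^1(A)$ be the subspace $H^1(\overline X_A)$. We first describe $I(A)$ group-theoretically.

Fix $j\ne i$. The maps $p_i,p_j$ identify $M_{0,5}$ with $X\times X$ minus the diagonal. For open $A\subset p_i(U)$ and $B\subset p_j(U)$, let $R(A,B)$ be the kernel of the cup product
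$$H^1(A)\otimes H^1(B)\to H^2(U\cap p_i^{-1}A\cap p_j^{-1}B).$$
Restriction to an open subgroup is injective, and the discrete groups involved are good. So $R(A,B)$ is the kernel of restriction from $H^2(X_A\times X_B)$ to the complement of $X_A\times_XX_B$. By the Gysin sequence, it is spanned by the classes of the components of this curve.

These classes extend to $\overline X_A\times\overline X_B$, so they lie in $I(A)\otimes I(B)$. If $B\subset A$, one component is the graph of $X_B\to X_A$. Its class is a tensor of rank $\dim I(A)$, because $H^1(\overline X_A)\to H^1(\overline X_B)$ is injective. Hence $I(A)$ is the smallest subspace $I$ with $R(A,B)\subset I\otimes H^1(B)$ for all $B$. By Step 1, $\alpha_i$ carries $I(A)$ to $I(\alpha_iA)$.

Let $J=T_{\bar\gamma}\cap p_i(U)$ and $J'=\alpha_i(J)$. Let $\mathcal X$ be the compact union of all cusp subgroups on the target side. If $A'\subset p_{i'}(U')$ is open and contains $J'$, then $I(A')$ vanishes on $J'$. So $J'$ has trivial image in the torsion-free group $H_1(\overline X_{A'},\mathbb Z_2)$. Thus every homomorphism $A'\to\mathbb Z/2$ that vanishes on $A'\cap\mathcal X$ vanishes on $J'$.

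Extend the surjection $J'\to\mathbb Z/2$ to a homomorphism $\phi$ on an open subgroup $A_0\subset p_{i'}(U')$. For every open $A'$ between $J'$ and $A_0$, the compact set $\{x\in A'\cap\mathcal X:\phi(x)\ne0\}$ is nonempty. By compactness, $J'$ meets some $T_{\bar\delta}$ nontrivially.

Cusp subgroups are free factors, hence malnormal [RZ, Theorem 9.1.12]. So $J'\subset T_{\bar\delta}$. Also $J$ is its own centralizer in $p_i(U)$, so the same is true of $J'$ in $p_{i'}(U')$. Therefore $J'=T_{\bar\delta}\cap p_{i'}(U')$.

### Step 3. Twists that survive a forgetful map

Let $\gamma$ be a curve that stays essential when some puncture $i$ is filled in. By Step 2, for a suitable $k\ge1$ the element $t=\tau_\gamma^k$ lies in $U$ and $p_{i'}(\alpha t)$ generates an open subgroup of some $T_{\bar\delta}$.

For open $W\subset K_i\cap U$ normal in $U$, Lemma 6.1(1) gives
$$L(\alpha t,\alpha W)=L(t,W)\ne0.$$
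Apply Lemma 6.1(2), after conjugating $\bar\delta$ to a curve. It gives $\alpha t\in T_{\gamma'}$ for a vertex $\gamma'$ such that $p_{i'}$ maps $T_{\gamma'}$ isomorphically onto $T_{\bar\delta}$. Hence $\alpha(T_\gamma)\sim T_{\gamma'}$.

### Step 4. All simplices

Call a curve *basic* if it is nonseparating, or if $g\le1$ and it bounds a twice-punctured disc. Step 3 applies to basic curves, since $n\ge3$ when $g\le1$.

Every pants decomposition contains two basic curves. In genus 2 it has two nonseparating curves. In genus 0 its dual tree has two leaves. In genus 1 its dual graph has either a cycle of length at least two, or a loop and a leaf.

Let $\gamma$ be basic, with $\alpha(T_\gamma)\sim T_{\gamma'}$. Taking centralizers gives $\alpha(D_\gamma)\sim D_{\gamma'}$, by (F2) and (F3). So $\alpha$ induces an isomorphism $\beta$ between open subgroups of $D_\gamma/T_\gamma$ and $D_{\gamma'}/T_{\gamma'}$. The first quotient is $PG(Y)$, with $Y$ connected and $d(Y)=d-1$. By Lemma 3.2 the second is not a product of two infinite groups, so it too has the form $PG(Y')$.

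If $d\ge3$, then $\beta$ is inertial by induction. If $d=2$, choose $i$ in the type of $\gamma$. Then $T_\gamma\subset K_i$, so by Step 1 the type of $\gamma'$ contains $i'$. The maps $p_i,p_{i'}$ identify $\beta$ with a restriction of $\alpha_i$, to which Step 2 applies.

In both cases, for each pants decomposition $P\ni\gamma$ there is a facet $P'\ni\gamma'$ with $\alpha(T_P)\sim T_{P'}$. Moreover, for each $\delta\in P$, the group $\alpha(T_{\{\gamma,\delta\}})$ is commensurable with the inertia group of a face of $P'$.

Apply this to two basic curves $\gamma_1,\gamma_2\in P$. By Lemma 2.1 they give the same $P'$. For every $\delta\in P$ we have
$$T_\delta=T_{\{\gamma_1,\delta\}}\cap T_{\{\gamma_2,\delta\}}.$$
So $\alpha(T_\delta)$ is commensurable with the inertia group of a face of $P'$. By rank, this face is a vertex, which we call $a\delta$.

Every facet is a $U$-translate of a pants decomposition. By Lemma 2.1 we obtain a well-defined, $\alpha$-equivariant simplicial map $a:\mathcal C(S)\to\mathcal C(S')$. It is continuous, because $U$ has finitely many orbits of vertices, each compact. The same construction for $\alpha^{-1}$ gives its inverse. This proves Theorem B. ∎

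## 7. The curve complex and Theorem A

Put $\mathcal A(S)=\operatorname{Aut}\mathcal C(S)$, with the compact-open topology, and write $\mathrm{St}\,\gamma$ for the star of a vertex.

For $\chi(S)\le-3$, the group $G^\pm(S)$ embeds in $\mathcal A(S)$. Indeed, an element of $G(S)$ in the kernel commutes with all twists, so it is trivial by (F5). The kernel therefore has order at most 2. So it is central, and hence trivial.

First let $S=S_{0,5}$ and $a\in\mathcal A(S)$. In a 5-cycle of $\mathcal C(S)$, each puncture occurs in at most two of the types. There are ten occurrences in all, so each occurs exactly twice. Thus Lemma 4.1 applies to the set of curves $\gamma$ for which the type of $a\gamma$ contains a given puncture. By density, $a$ acts on types through a permutation of the punctures. Call $a$ *pure* if this permutation is trivial. The pure automorphisms form a normal subgroup.

**Lemma 7.1.** *Let $\gamma,\delta$ be adjacent curves on $S_{0,5}$.*

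1. *An automorphism fixing $\mathrm{Lk}\,\gamma$ and $\mathrm{Lk}\,\delta$ pointwise is trivial.*
2. *A pure automorphism fixing $\mathrm{St}\,\gamma$ pointwise lies in $T_\gamma$.*

*Proof.* Let $\mathcal C_i$ and $F_i$ be the complex and the pure group of the surface with $i$ filled in. The free profinite group $F_i$ acts faithfully on $\mathcal C_i$, with vertex stabilizers $T_{\bar\epsilon}$.

Filling in $i$ gives a continuous equivariant surjection $p_i$ from the set of vertices whose type omits $i$ to $\mathcal C_i$. Adjacent vertices have the same image. The fibre over a curve $\bar\epsilon$ consists of the $K_i$-translates of its lifts $\epsilon$, because $T_\epsilon$ maps onto the stabilizer of $\bar\epsilon$. By (F6), every fibre therefore has a dense connected subgraph. So a pure $a$ induces a bijection $a_i$ of $\mathcal C_i$ with $p_ia=a_ip_i$.

If the type of a vertex $\epsilon$ contains $i$, then $p_i:\mathrm{Lk}\,\epsilon\to\mathcal C_i$ is a bijection by (F2). It carries the action of $D_\epsilon/T_\epsilon$ to that of $F_i$.

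Let $\gamma,\delta$ have types $12$ and $34$. In (1), $a$ preserves the six types in the two links, so it is pure. Also $a_1,a_2,a_3,a_4$ are trivial. Every type contains one of $1,2,3,4$. So whenever $a$ fixes a vertex, it fixes its link pointwise. The ordinary curve graph is connected and dense, so $a=1$.

In (2), we have $a_1=1$. Choose a vertex $\epsilon$ of type $13$ and $h\in PG(S)$ with $ha\epsilon=\epsilon$. Since $(ha)_1\in F_1$, the automorphism $ha$ acts on $\mathrm{Lk}\,\epsilon$ as an element of $D_\epsilon$. Hence $(ha)_3\in F_3$, and so $a_3\in F_3$. Now $a_3$ fixes $p_3\gamma$, so $a_3=p_3(t)$ for some $t\in T_\gamma$. Then $t^{-1}a$ fixes both links in (1) pointwise. ∎

**Lemma 7.2.** *Let $d(S)\ge2$ and let $P$ be a pants decomposition. If $a\in\mathcal A(S)$ fixes $\mathrm{Lk}(P\smallsetminus\gamma)$ pointwise for every $\gamma\in P$, then $a=1$.*

*Proof.* For distinct $\gamma,\delta\in P$, the automorphism $a$ acts on $\mathrm{Lk}(P\smallsetminus\{\gamma,\delta\})$. By (F2) and (F4), this link is either the join of two of the given links or a copy of $\mathcal C(S_{0,5})$. In both cases $a$ fixes it pointwise, using Lemma 7.1(1) in the second. So the hypothesis passes to every decomposition differing from $P$ in one curve. The pants graph is connected (Hatcher–Thurston), so $a$ fixes all curves. By density $a=1$. ∎

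**Proposition 7.3.** *Let $\chi(S)\le-3$ and $a\in\mathcal A(S)$. Then $aT_\gamma a^{-1}=T_{a\gamma}$ for every vertex $\gamma$, and $a$ normalizes $G(S)$.*

*Proof.* We may assume that $\gamma$ is a curve. It is a non-loop in some pants decomposition, by Lemma 2.2 if it is nonseparating. So it lies in a five-holed piece, with frame $\rho$ say. We claim that
$$T_\gamma=\{b\in\mathcal A(S): b\text{ fixes }\mathrm{St}\,\gamma\text{ pointwise and is pure on }\mathrm{Lk}\,\rho\}.\tag{3}$$
The inclusion $\subset$ is clear. Given $b$ on the right, Lemma 7.1(2) gives $t\in T_\gamma$ such that $t^{-1}b$ is trivial on $\mathrm{Lk}\,\rho$ as well as on $\mathrm{St}\,\gamma$. Lemma 7.2, applied to a decomposition containing $\rho\cup\gamma$, gives $b=t$.

By translation, (3) holds for every simplex $\rho$ of such a topological type and every vertex $\gamma$ of its link. By (F5), it therefore holds for $a\rho$ and $a\gamma$. Hence $aT_\gamma a^{-1}=T_{a\gamma}$.

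Suppose that $\gamma$ bounds a twice-punctured disc, and let $h_\gamma$ be its half twist. An automorphism fixing $\mathrm{St}\,\gamma$ pointwise permutes the five holes either trivially or by the transposition of these two punctures. By (3), the pointwise stabilizer of $\mathrm{St}\,\gamma$ is $T_\gamma\cup h_\gamma T_\gamma\subset G(S)$. By (F5) the same holds for $a\gamma$, so $ah_\gamma a^{-1}\in G(S)$.

Twists and half twists topologically generate the compact group $G(S)$. So $aG(S)a^{-1}\subset G(S)$, and likewise for $a^{-1}$. ∎

**Proof of Theorem A.** By Theorem B, it suffices to prove (2). Let $a\in\mathcal A(S)$ be induced by $\alpha$. For $u\in U$ we have $uT_\gamma u^{-1}=T_{u\gamma}$. So Lemma 2.1 gives $a(u\gamma)=\alpha(u)a(\gamma)$ for every vertex $\gamma$. That is,
$$\alpha(u)=aua^{-1}\quad\text{in }\mathcal A(S).\tag{4}$$

Since $U\not\subset G(S)$, we have $G^\pm(S)=G(S)U$. By Proposition 7.3, $aG^\pm(S)a^{-1}=G(S)U'$. This subgroup of $G^\pm(S)$ contains $G(S)$ with index 2, so it equals $G^\pm(S)$.

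Conjugation by $a$ is thus an automorphism of $G^\pm(S)$, and it permutes the groups $T_\gamma$ by Proposition 7.3. By the Boggi–Funar theorem it is inner. By (4), $\alpha$ is conjugation by an element of $G^\pm(S)$. Uniqueness follows from (F5). ∎

**Proof of Corollary C.** Part (1) is the case $U=U'=G^\pm(S)$ of Theorem A.

For (2), identify $\widehat\Lambda$ and $\widehat{\Lambda'}$ with open subgroups of $G^\pm(S)$. Apply Theorem A, and write the conjugating element as $u'h$ with $u'\in\widehat{\Lambda'}$ and $h\in\Gamma^\pm(S)$. Intersecting with $\Gamma^\pm(S)$ gives $h\Lambda h^{-1}=\Lambda'$. The formula for $\mathrm{Out}(\widehat\Lambda)$ follows from uniqueness.

For (3), note that (4) did not use the hypothesis $U\not\subset G(S)$. Apply Theorem B, (4), Proposition 7.3 and (F5). ∎
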